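\documentclass[10pt,onecolumn,draftcls,journal]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{exam}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Constructions and Bounds for Ternary Codes Without Equilateral Triangles of Side Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ternary codes in which no three words are pairwise at Hamming distance exactly three are studied. It is shown that $\F_3^n$ can be partitioned into fewer than $9\log_2 n$ such codes by one linear check and $O(\log\log n)$ quadratic checks. The largest code therefore has size $3^n/n^{o(1)}$. This determines the power of $n$ in the first nontrivial case of the odd-distance ternary problem of Csajb\'ok, Mukkamala and Nagy. The number of checks is asymptotically the least possible for checks of degree at most two, and no partition into a bounded number of codes exists. Every such code is also shown to have density at most $1/6+O(n^{-1/2})$. Whether the largest density tends to zero is not decided.
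\end{abstract}

\section{Introduction}

\subsection{Triangle-Free Codes}

Let $\F_3$ be the field with three elements, and let $d(x,y)$ be the Hamming distance of $x,y\in\F_3^n$. A \emph{triangle} is a set of three words $x,y,z$ with
\[
d(x,y)=d(y,z)=d(z,x)=3.
\]
A code $A\subseteq\F_3^n$ is \emph{triangle-free} if it contains no triangle. Its \emph{density} is $|A|/3^n$ and its \emph{redundancy} is $n-\log_3|A|$.

We write $\delta(n)$ for the largest density of a triangle-free code of length $n$, and $\chi(n)$ for the least number of triangle-free codes into which $\F_3^n$ can be partitioned. Clearly
\begin{equation}\label{eq:deltachi}
\delta(n)\geq 1/\chi(n).
\end{equation}
Fixing the last coordinate of a triangle-free code to its most frequent value shows that $\delta(n)$ is non-increasing.

A code of minimum distance four is triangle-free, but by the Hamming bound it has density $O(1/n)$. The basic question is which power of $n$ has to be paid when only triangles are forbidden. We show that the answer is $n^0$.

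\subsection{Related Work}

Sets without equilateral triangles in the binary Hamming cube were studied by Castro-Silva, de Oliveira Filho, Slot and Vallentin \cite{CSOSV}. The closest earlier work is that of Csajb\'ok, Mukkamala and Nagy \cite{CMN}, who treat general alphabets and side lengths. They single out the ternary alphabet with odd side length as the central open case. Side one is trivial, the largest density being $2/3$, so side three is the first case of interest. They give an upper bound of constant density and leave open whether the density tends to zero.

Yekhanin's codes of minimum distance four \cite{Yekhanin} have density $n^{-1-o(1)}$ over every alphabet. A stronger bound for ternary triangle-free codes is obtained in \cite{CMN} from the observation that triangles of one type are affine lines, while those of the other type are separated by a linear statistic. We use this observation as well, and reprove it in Section~\ref{sec:facts}. As far as we know, no lower bound of the form $\delta(n)\geq n^{-o(1)}$ was known.

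Two further ingredients of our construction are classical. Quadratic forms have been used to exclude three-term progressions since Behrend \cite{Behrend}, and Altman \cite{Altman} uses them over finite fields to exclude progressions with prescribed differences. The colouring of pairs of binary strings by their first differing bit is a standard colouring without monochromatic triangles. Edge colourings are also used to define parity checks in Alon's work on graph-codes \cite{Alon}.

\subsection{Contributions and Organization}

In Section~\ref{sec:construction} we give an explicit partition of $\F_3^n$ into triangle-free codes, and in Section~\ref{sec:upper} we prove an upper bound. Together they give, for all $n\geq2$,
\begin{equation}\label{eq:main}
\frac{1}{9\log_2 n}<\delta(n)\leq\frac16+\frac{2}{\sqrt n}+\frac{12}{n}.
\end{equation}
In particular $\delta(n)=n^{-o(1)}$, and the least redundancy is at most $\log_3\log_2n+2$.

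In Section~\ref{sec:limits} we study how far constructions by check functions can go. Checks of degree at most two need $(1-o(1))\log_3\log_2 n$ symbols, as many as we use. For arbitrary checks, $\chi(n)$ tends to infinity.

These results determine the exponent of $\delta(n)$. They do not decide whether $\lim\delta(n)$ is zero, and they do not address odd side lengths greater than three.

\section{Code Construction}\label{sec:construction}

\subsection{Some Technical Facts}\label{sec:facts}

We write $e_1,\dots,e_n$ for the unit vectors of $\F_3^n$, and
\[
\sigma(x)=x_1+\dots+x_n\in\F_3.
\]
For distinct $i,j,k$ and any word $x$, the set
\begin{equation}\label{eq:line}
\{x,\;x+v,\;x+2v\},\qquad v=e_i+e_j+e_k,
\end{equation}
is a triangle. The check $\sigma$ excludes all the others.

\begin{lemma}[cf.\ \cite{CMN}]\label{lem:types}
A triangle on which $\sigma$ is constant has the form \eqref{eq:line}.
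\end{lemma}

\begin{IEEEproof}
Let the triangle be $\{x^{(1)},x^{(2)},x^{(3)}\}$. Let $\rho$ be the number of coordinates in which the three words take three different values. Let $a_t$ be the number of coordinates in which $x^{(t)}$ differs from the other two words while those two agree. Then
\[
\rho+a_1+a_2=\rho+a_2+a_3=\rho+a_3+a_1=3.
\]
Hence $a_1=a_2=a_3=a$, and $(\rho,a)$ is $(1,1)$ or $(3,0)$.

Assume that $(\rho,a)=(1,1)$. Let $c_1,c_2,c_3$ be the values of the three words in the coordinate where they all differ. Let $s$ be the sum of the majority values in the remaining coordinates. Each word departs from the majority in exactly one of these coordinates, so
\[
\sigma(x^{(t)})=s+c_t+\varepsilon_t,\qquad \varepsilon_t\neq0.
\]
If all three sums were equal to $s'$, then $c_t\neq s'-s$ for every $t$. This is impossible, since $\{c_1,c_2,c_3\}=\F_3$.

Thus $(\rho,a)=(3,0)$. In every coordinate the three values are all equal or all different, so the three words sum to zero. The triangle is therefore $\{x,x+v,x+2v\}$ for a vector $v$ of weight three. Since $\sigma(v)=0$, the three nonzero entries of $v$ are equal. Replacing $v$ by $-v$ if necessary gives \eqref{eq:line}.
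\end{IEEEproof}

\begin{lemma}\label{lem:second}
Let $w_{ij}=w_{ji}\in\F_3^M$ for $i\neq j$, and define
\[
Q(x)=\sum_{i<j}w_{ij}x_ix_j\in\F_3^M.
\]
If $Q$ is constant on the triangle \eqref{eq:line}, then $w_{ij}+w_{jk}+w_{ik}=0$.
\end{lemma}

\begin{IEEEproof}
There is a vector $b\in\F_3^M$, depending on $x$ and $v$, such that $Q(x+tv)=Q(x)+tb+t^2Q(v)$ for all $t\in\F_3$. Summing over $t$ gives
\[
Q(x)+Q(x+v)+Q(x+2v)=2Q(v)=2(w_{ij}+w_{jk}+w_{ik}).
\]
The left side is zero when its three terms are equal.
\end{IEEEproof}

It remains to label the edges of the complete graph $K_n$ by a small group $\F_3^M$ so that the three labels on any three vertices have nonzero sum.

\subsection{Construction}

We begin with a small case.

\begin{exam}
Let $n=8$ and
\[
Q(x)=(x_1+x_2)(x_3+x_4)+(x_5+x_6)(x_7+x_8)-(x_1x_2+x_3x_4+x_5x_6+x_7x_8).
\]
If three indices lie in the same half of $\{1,\dots,8\}$, their labels are $1,1,-1$. Otherwise their labels are $0,0,\pm1$. The sum is nonzero in both cases. By Lemmas~\ref{lem:types} and~\ref{lem:second}, the nine fibres of $(\sigma,Q)$ are triangle-free.
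\end{exam}

The general construction continues this pattern along a binary tree.

\begin{thm}\label{thm:construction}
Let $M\geq0$ and $n\leq2^{3^M}$. Then $\F_3^n$ can be partitioned into at most $3^{M+1}$ triangle-free codes.
\end{thm}

\begin{IEEEproof}
Put $L=3^M$ and list the elements of $\F_3^M$ as $\gamma_1,\dots,\gamma_L$. Assign distinct binary strings of length $L$ to the $n$ coordinates. For $i\neq j$, let $c(i,j)\in\{1,\dots,L\}$ be the first place in which the strings of $i$ and $j$ differ. Define
\[
Q(x)=\sum_{i<j}\gamma_{c(i,j)}\,x_ix_j,\qquad \Phi(x)=(\sigma(x),Q(x))\in\F_3^{M+1}.
\]

Consider three distinct coordinates, and let $a$ be the first place in which their strings do not all agree. Since the strings are binary, exactly two of them agree in place $a$. Call these coordinates $i$ and $j$, and call the third one $k$. Then $c(i,k)=c(j,k)=a$, while $c(i,j)=b$ for some $b>a$. Hence
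\begin{equation}\label{eq:nonzero}
\gamma_{c(i,j)}+\gamma_{c(j,k)}+\gamma_{c(i,k)}=\gamma_b+2\gamma_a=\gamma_b-\gamma_a\neq0.
\end{equation}

Suppose that $\Phi$ is constant on a triangle. By Lemma~\ref{lem:types} the triangle has the form \eqref{eq:line}, and then Lemma~\ref{lem:second} contradicts \eqref{eq:nonzero}. So every fibre of $\Phi$ is triangle-free.
\end{IEEEproof}

\begin{corollary}\label{cor:lower}
For every $n\geq2$ we have $\chi(n)<9\log_2n$ and $\delta(n)>1/(9\log_2n)$.
\end{corollary}

\begin{IEEEproof}
Take $M=\lceil\log_3\log_2n\rceil$. Then $n\leq2^{3^M}$ and $3^M<3\log_2n$. Apply Theorem~\ref{thm:construction} and \eqref{eq:deltachi}.
\end{IEEEproof}

\begin{exam}
Three check symbols suffice for $n\leq512$, four for $n\leq2^{27}$, and five for $n\leq2^{81}$. A code of minimum distance four and length $2^{81}$ has redundancy more than $51$, by the Hamming bound.
\end{exam}

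\begin{remark}
The lines \eqref{eq:line} can also be excluded by taking $A=H^{-1}(C)$, where $H:\F_3^n\to\F_3^m$ is linear and onto, and $C$ is a nonempty cap set. This always loses a power of $n$. Indeed, $H$ cannot have three equal columns, since otherwise it is constant on a triangle through any word of $A$. Thus $3^m\geq n/2$. Ellenberg and Gijswijt \cite{EG} proved that $|C|=O(2.756^m)$, so $A$ has density $O(n^{-0.077})$.
\end{remark}

\section{An Upper Bound}\label{sec:upper}

The nine words of the ternary Hamming code of length four are pairwise at distance three. Averaging over its translates gives $\delta(n)\leq2/9$ for $n\geq4$. In this section we lower the constant to $1/6$.

\subsection{Poor Words}

Two words are \emph{neighbours} if they are at distance one. A \emph{$k$-cube} is a set of $3^k$ words obtained by fixing all but $k$ coordinates, and the free coordinates are its \emph{directions}. We call a $1$-cube an \emph{axis line} and a $2$-cube a \emph{plane}.

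\begin{definition}
Let $A\subseteq\F_3^n$. A word $y$ is \emph{rich} if there are at least four coordinates $i$ for which $y+e_i\in A$ or $y-e_i\in A$. Otherwise $y$ is \emph{poor}.
\end{definition}

A poor word has at most six neighbours in $A$.

\begin{lemma}\label{lem:poor}
If $A$ is triangle-free, then every axis line contains a poor word.
\end{lemma}

\begin{IEEEproof}
Suppose that the words $y^{(1)},y^{(2)},y^{(3)}$ of an axis line in direction $i_0$ are all rich. We can choose, one after another, distinct coordinates $i_1,i_2,i_3$ different from $i_0$, and signs $\varepsilon_t$, such that $y^{(t)}+\varepsilon_te_{i_t}\in A$. The words with indices $t$ and $t'$ differ exactly in the coordinates $i_0,i_t,i_{t'}$. So the three words form a triangle.
\end{IEEEproof}

We also need a simple case of the weighted Tur\'an problem studied in \cite{BT}.

\begin{lemma}\label{lem:multigraph}
Consider a loopless multigraph on $t$ vertices in which any two vertices span at most two edges and any three vertices span at most four edges. Then there are at most $t^2/2$ edges.
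\end{lemma}

\begin{IEEEproof}
We use induction on $t$. If there is no double edge, there are at most $\binom t2$ edges. Otherwise remove the two ends of a double edge. Every other vertex sends at most two edges to this pair. Hence the number of edges is at most
\[
\frac{(t-2)^2}{2}+2(t-2)+2=\frac{t^2}{2}.
\]
\end{IEEEproof}

\subsection{Counting in Planes}

\begin{proposition}\label{prop:planes}
Let $k\geq2$, and let $Z\subseteq\F_3^k$ meet every axis line. Let $B\subseteq Z$ be triangle-free, and assume that no word of $B$ has a neighbour in $Z$. Then
\[
\frac{|B|}{3^k}\leq\frac16+\frac{1}{6(k-1)}.
\]
\end{proposition}

\begin{IEEEproof}
For $p\in Z$, let $I(p)$ be the set of directions $i$ such that $p$ is the only word of $Z$ on its axis line in direction $i$. Put $t(p)=|I(p)|$. Since there are $k3^{k-1}$ axis lines,
\begin{equation}\label{eq:lines}
\sum_{p\in Z}t(p)\leq k3^{k-1}.
\end{equation}

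A word $p\in Z$ of a plane $\Pi$ is \emph{isolated in $\Pi$} if both directions of $\Pi$ belong to $I(p)$. Let $u(\Pi)$ be the number of isolated words, and let $b(\Pi)=|B\cap\Pi|$. A word of $B$ is isolated in every plane containing it, so $b(\Pi)\leq u(\Pi)$.

View $\Pi$ as a $3\times3$ array, and suppose that it has two isolated words. They lie in different rows and different columns. The third row contains a word of $Z$. This word cannot lie in either of their columns, so it lies in the third column. It is isolated too, and $\Pi$ contains no further word of $Z$. We have shown that
\begin{equation}\label{eq:u}
u(\Pi)\in\{0,1,3\}.
\end{equation}
Moreover, if $u(\Pi)=3$, the isolated words are $p,p+v,p-v$ for some $v$ of weight two.

For $p\in Z$ define a multigraph $G_p$ on the vertex set $I(p)$. It has one edge between $i$ and $j$ for each word of $B$ that differs from $p$ exactly in the coordinates $i$ and $j$. By the previous paragraph every pair spans at most two edges, and a double edge comes from two words $p+v$ and $p-v$.

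We claim that any three vertices of $G_p$ span at most four edges. If not, we can name them $i,j,l$ so that $\{i,j\}$ and $\{i,l\}$ are double edges and $\{j,l\}$ spans an edge. Translate so that $p=0$, and display only the coordinates $i,j,l$. After changing the signs of some coordinates, we may assume that $(0,1,1)\in B$. Each double edge consists of two opposite words, so there are nonzero $\alpha,\beta$ with
\[
(\alpha,-1,0)\in B,\qquad(\beta,0,-1)\in B.
\]
If $\alpha\neq\beta$, these two words form a triangle with $(0,1,1)$. If $\alpha=\beta$, they are two isolated words of one plane with directions $j$ and $l$. The third isolated word of that plane is $(\alpha,1,1)$. It belongs to $Z$ and is a neighbour of $(0,1,1)\in B$. Both cases are impossible, which proves the claim.

By Lemma~\ref{lem:multigraph}, the number of edges of $G_p$ satisfies
\begin{equation}\label{eq:edges}
e(G_p)\leq\binom{t(p)}2+\frac{t(p)}2.
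\end{equation}
Counting plane by plane gives
\[
\sum_{p\in Z}e(G_p)=\sum_\Pi b(\Pi)\bigl(u(\Pi)-1\bigr),
\qquad
\sum_{p\in Z}\binom{t(p)}2=\sum_\Pi u(\Pi).
\]
Together with \eqref{eq:lines} and \eqref{eq:edges}, these identities yield
\begin{equation}\label{eq:sum}
\sum_\Pi\Bigl(b(\Pi)\bigl(u(\Pi)-1\bigr)-u(\Pi)\Bigr)\leq\frac{k3^{k-1}}2.
\end{equation}

For every plane we have
\[
2b(\Pi)\leq3+b(\Pi)\bigl(u(\Pi)-1\bigr)-u(\Pi).
\]
Indeed, this is an equality when $u(\Pi)=3$, and it follows from $b(\Pi)\leq u(\Pi)$ in the other two cases of \eqref{eq:u}. There are $\binom k23^{k-2}$ planes, and each word lies in $\binom k2$ of them. Summing over all planes and using \eqref{eq:sum}, we get
\[
2\binom k2|B|\leq\binom k23^{k-1}+\frac{k3^{k-1}}2.
\]
Division by $2\binom k23^k$ completes the proof.
\end{IEEEproof}

\begin{thm}\label{thm:upper}
For every $n\geq2$,
\[
\delta(n)\leq\frac16+\frac2{\sqrt n}+\frac{12}n.
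\]
\end{thm}

\begin{IEEEproof}
Let $A\subseteq\F_3^n$ be triangle-free and let $2\leq k\leq n$. Choose a $k$-cube $\Omega$ uniformly at random. Let $Z$ be the set of poor words in $\Omega$, where poverty refers to the whole code $A$. Let $B$ be the set of words of $A\cap\Omega$ that have no neighbour in $Z$.

By Lemma~\ref{lem:poor}, $Z$ meets every axis line of $\Omega$. In particular $B\subseteq Z$, since on an axis line of $\Omega$ through $x\in B$ the other two words are not in $Z$. Hence Proposition~\ref{prop:planes} applies in $\Omega$.

There are at most $6\cdot3^n$ pairs $(x,y)$ in which $y$ is poor and $x\in A$ is a neighbour of $y$. Each such pair lies in $\Omega$ with probability $(k/n)3^{k-n}$. Therefore the expected value of $|B|/3^k$ is at least $|A|/3^n-6k/n$, and so
\[
\frac{|A|}{3^n}\leq\frac16+\frac1{6(k-1)}+\frac{6k}n.
\]
Taking $k=\lceil\sqrt n/6\rceil+1$ gives the stated bound.
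\end{IEEEproof}

Corollary~\ref{cor:lower} and Theorem~\ref{thm:upper} prove \eqref{eq:main}.

\section{Limits of Check Functions}\label{sec:limits}

\subsection{Checks of Degree at Most Two}

Greenwood and Gleason \cite{GG} showed that every colouring of the edges of a complete graph on $\lfloor eK!\rfloor+1$ vertices with $K$ colours has a monochromatic triangle. This implies that Theorem~\ref{thm:construction} is close to optimal among quadratic constructions.

\begin{thm}\label{thm:quadratic}
Let $\Phi:\F_3^n\to\F_3^m$ be given by polynomials of degree at most two, and put $K=3^m$. If some nonempty fibre of $\Phi$ is triangle-free, then
\[
n\leq K^2\lfloor eK!\rfloor.
\]
Consequently $K\geq(1-o(1))\ln n/\ln\ln n$ and $m\geq(1-o(1))\log_3\log_2n$.
\end{thm}

\begin{IEEEproof}
Take a word $x$ in the fibre and expand
\[
\Phi(x+y)=\Phi(x)+\sum_ia_iy_i+\sum_ib_iy_i^2+\sum_{i<j}w_{ij}y_iy_j,
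\]
with coefficients in $\F_3^m$. Suppose that $n>K^2\lfloor eK!\rfloor$. Then at least $\lfloor eK!\rfloor+1$ coordinates $i$ have the same pair $(a_i,b_i)=(a,b)$. Among them there are three coordinates $i<j<k$ with $w_{ij}=w_{jk}=w_{ik}=w$. For $v=e_i+e_j+e_k$ and every $t\in\F_3$,
\[
\Phi(x+tv)=\Phi(x)+3ta+3t^2(b+w)=\Phi(x).
\]
So the fibre contains a triangle, a contradiction. The last assertions follow from Stirling's formula.
\end{IEEEproof}

\subsection{Arbitrary Checks}

\begin{thm}\label{thm:unbounded}
We have $\chi(n)\to\infty$ as $n\to\infty$.
\end{thm}

\begin{IEEEproof}
Fix $K$, put $m=K+1$, and let $\F_3^n$ be partitioned into $K$ classes. For an $m$-set $U$ of coordinates and $1\leq s\leq m$, let $w(U,s)$ be the word that has $1$ at the $s$th smallest element of $U$, has $2$ on the rest of $U$, and has $0$ elsewhere. Colour $U$ by the list of the classes of $w(U,1),\dots,w(U,m)$.

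By Ramsey's theorem \cite{Ramsey}, if $n$ is large in terms of $K$, there is a set $X=\{p_1<\dots<p_{m+1}\}$ all of whose $m$-subsets have the same colour. Since $m>K$, this common list has equal entries in two places $s<t$. Hence the words
\[
w(X\setminus\{p_{t+1}\},s),\qquad w(X\setminus\{p_s\},s),\qquad w(X\setminus\{p_{s+1}\},t)
\]
lie in one class. In the coordinates $p_s,p_{s+1},p_{t+1}$ they read
\[
(1,2,0),\qquad(0,1,2),\qquad(2,0,1),
\]
and they agree in all other coordinates. They form a triangle, so $\chi(n)>K$.
\end{IEEEproof}

\begin{remark}
Theorem~\ref{thm:unbounded} concerns partitions, and it does not imply that $\delta(n)\to0$.
\end{remark}

\section{Conclusion}

We have shown that ternary codes without equilateral triangles of side three exist with density greater than $1/(9\log_2n)$. Their largest size is thus $3^n/n^{o(1)}$, and no upper bound that saves a power of $n$ is possible. The construction uses asymptotically as few checks as any construction of degree at most two. We have also shown that the limiting density is at most $1/6$, and that a bounded number of such codes cannot cover the space.

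It remains open whether the limiting density is zero. By Theorem~\ref{thm:unbounded}, a code of positive density cannot be obtained as one class of a bounded partition into triangle-free codes. The growth rate of $\chi(n)$, which is unbounded and $O(\log n)$, is also left open.

\end{document}
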